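\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\mis}{\operatorname{mis}}

\begin{document}

\title[Hypergraph matchings of given sizes]{A short proof of the degree threshold for hypergraph matchings of given sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k\ge3$ and $k/2\le d\le k-1$, and let $n$ be large. Chang, Ge, Han and Wang proved that a $k$-uniform hypergraph $H$ on $n$ vertices with $\delta_d(H)>\binom{n-d}{k-d}-\binom{n-d-s+1}{k-d}$ has a matching of size $s$ if $s\le\lfloor n/k\rfloor-1$, and for many residues of $n$ modulo $k$ also if $s=\lfloor n/k\rfloor$. We give a short proof that treats all $d$ together and uses no absorbing matching, regularity lemma, nibble or containers. The proof gives somewhat more: in particular, the conclusion holds whenever $n-ks\ge\min\{k-d,\sqrt k\}$.
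\end{abstract}

\maketitle

\section{Introduction}

A \emph{$k$-graph} $H$ has a finite vertex set $V(H)$ and a family $E(H)$ of $k$-subsets of it, the edges. A set of pairwise disjoint edges is a \emph{matching}, and it is \emph{perfect} if it leaves no vertex uncovered. We write $\deg_H(S)$ for the number of edges that contain a set $S$, and $\delta_d(H)$ for the least value of $\deg_H(S)$ with $|S|=d$. The subgraph induced on a set $U$ is $H[U]$, and $e_H(U)$ is its number of edges.

\subsection{Perfect matchings}
Two obstructions govern the values of $\delta_d(H)$ that force a perfect matching. The first is parity: if every edge meets a fixed set of odd size in an even number of vertices, there is no perfect matching, although $\delta_d(H)$ can be about $\frac12\binom{n-d}{k-d}$. The second is lack of space, and it applies to matchings of every size.

\begin{construction}[Space barrier]\label{con:space}
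Fix $s-1$ out of $n$ vertices, and take as edges all $k$-sets containing at least one of them. There is no matching of size $s$, and the minimum $d$-degree is $\binom{n-d}{k-d}-\binom{n-d-s+1}{k-d}$.
\end{construction}

For $d\ge k/2$ parity is the stronger obstruction. In this range the exact threshold for perfect matchings is due to R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS} for $d=k-1$, and to Treglown and Zhao~\cite{TZ} in general. For smaller $d$, Alon et al.~\cite{AFHRRS} related the problem to a tail inequality for sums of independent random variables, which has recently been proved~\cite{Fu}. See~\cite{MS} for an exposition and for references to the resulting exact thresholds.

\subsection{Matchings of other sizes}
If a few vertices may stay uncovered, one expects Construction~\ref{con:space} to be extremal, so that
\begin{equation}\label{eq:deg}
\delta_d(H)>\binom{n-d}{k-d}-\binom{n-d-s+1}{k-d}
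\end{equation}
should force a matching of size $s$. Han~\cite{Han1} proved this for $d=k-1$ and all $s<n/k$. For $d\ge k/2$, K\"uhn, Osthus and Townsend~\cite{KOT} proved an asymptotic version with $s\le(1-o(1))n/k$. For $d>k/2$, Lu, Yu and Yuan~\cite{LYY} obtained the exact bound with $s$ within a constant of $n/k$. Their result was improved as follows.

\begin{theorem}[Chang, Ge, Han and Wang~\cite{CGHW}]\label{thm:CGHW}
Let $k\ge3$ and $k/2\le d\le k-1$, let $n$ be sufficiently large, and let $r$ be the remainder of $n$ modulo $k$. Put $s=\lfloor n/k\rfloor$ if $d<\lceil2k/3\rceil$ and $r\ge2$, or if $d\ge\lceil2k/3\rceil$ and $r\ge k-d$. In all other cases put $s=\lfloor n/k\rfloor-1$. Then every $n$-vertex $k$-graph satisfying~\eqref{eq:deg} has a matching of size $s$. Such a matching leaves at most $2k-d-1$ vertices uncovered.
\end{theorem}

The proof in~\cite{CGHW} is the only one we know of. It takes from~\cite{LYY} the extremal case and a lemma on almost perfect matchings, which in turn rests on a stability version of a theorem of Frankl~\cite{Frankl}, hypergraph containers and the Frankl--R\"odl nibble. It adds two absorbing lemmas for different ranges of $d$, one of them built on the lattice-based absorbing method of~\cite{Han2}, and it quotes Han's theorem for $d=k-1$.

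We give a direct proof of a slightly stronger statement. Throughout the paper,
\begin{equation}\label{eq:par}
\ell=k-d,\qquad p=1/k,\qquad c=1-(1-p)^\ell,\qquad h=\lfloor1/c\rfloor,\qquad q=\min\{\ell,h-1\}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $k\ge3$ and $k/2\le d\le k-1$, let $n$ be sufficiently large in terms of $k$, and let $s$ be a positive integer with $ks\le n-q$. Then every $n$-vertex $k$-graph satisfying~\eqref{eq:deg} has a matching of size $s$.
\end{theorem}

\noindent\textbf{Remark.} From $(1-p)^{-\ell}>1+\ell/k$ we get $h-1<k/\ell$, and so $q<\sqrt k$. Thus $s=\lfloor n/k\rfloor$ is allowed for all $d\ge k/2$ once $r\ge\sqrt k$, whereas Theorem~\ref{thm:CGHW} can require $r\ge\lfloor k/3\rfloor$. Some lower bound on $n-ks$ is necessary, because of the parity obstruction and its generalization in~\cite{Han2}.

\medskip
Our method is to enlarge a maximum matching $M$ in one step. We sample a bounded number of edges of $M$ and look at the $k$-graph $F$ that runs between them and the uncovered vertices. By a theorem of Erd\H{o}s, $H$ contains a large blow-up of some typical $F$, so the vertices of the sample may be used repeatedly. Enlarging $M$ then amounts to solving a linear system in nonnegative integers. A few lines on sumsets give an integer solution, and Farkas' lemma makes it nonnegative unless $H$ resembles Construction~\ref{con:space}. That last case is settled by a switching argument. The only results we quote are Erd\H{o}s' theorem, Farkas' lemma and the bounded differences inequality.

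Several ideas come from earlier work. Replacing regularity by sampling and Erd\H{o}s' theorem is the approach of Lang~\cite{Lang}, who samples vertices and combines the blow-ups with absorption. Here we sample edges of a maximum matching instead. The use of cones and lattices goes back to Keevash and Mycroft~\cite{KM}, and our sumset argument replaces the coset analysis of~\cite{Han2,CGHW}. The reduction by adding vertices of full degree appears in~\cite{CGHW}, and the rescaling of weights in Section~\ref{sec:cone} is from~\cite{AFHRRS}. The extremal case follows the usual plan, as in~\cite{LYY}, and its switching combines the cyclic shift used there with a gadget like that of H\`an, Person and Schacht~\cite{HPS}.

\medskip
\noindent\textbf{Organization.} Section~\ref{sec:main} derives both theorems from two lemmas. These are proved in Sections~\ref{sec:nonext} and~\ref{sec:ext}.

\section{Proofs of Theorems~\ref{thm:CGHW} and~\ref{thm:main}}\label{sec:main}

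Fix $k\ge3$ and $k/2\le d\le k-1$. Constants implied by $O(\cdot)$ and $\Omega(\cdot)$ depend only on $k$, and $x\ll y$ means that $x$ is positive and sufficiently small in terms of $y$ and $k$. Since $p\le c\le\ell/k\le1/2$, we have $2\le h\le k$. Moreover,
\begin{equation}\label{eq:q}
1\le q<d.
\end{equation}
This is clear if $\ell<d$. If $\ell=d$, then $d\ge2$ and $c>1-\exp(-1/2)>1/3$, so $q=1$.

Call an $n$-vertex $k$-graph $H$ \emph{$\alpha$-extremal} if some set $U$ of at least $(1-p-\alpha)n$ vertices has $e_H(U)\le\alpha n^k$. In both lemmas below, $H$ is a $k$-graph on an $n$-set $V$ that satisfies~\eqref{eq:deg}, and
\begin{equation}\label{eq:range}
q\le n-ks\le2k.
\end{equation}

\begin{lemma}\label{lem:nonext}
Let $1/n\ll\alpha\ll1/k$. If a maximum matching of $H$ has exactly $s-1$ edges, then $H$ is $\alpha$-extremal.
\end{lemma}

\begin{lemma}\label{lem:ext}
Let $1/n\ll\alpha\ll1/k$. If $H$ is $\alpha$-extremal, then it has a matching of size $s$.
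\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $H$ be a counterexample. Add a new vertex together with all $k$-sets containing it, and increase $s$ by one. This preserves~\eqref{eq:deg} and the absence of a matching of size $s$, and it lowers $n-ks$ by $k-1$. Doing so as often as needed, we may assume~\eqref{eq:range}. Next, adding an edge raises the size of a maximum matching by at most one, so by adding edges we may assume that this size is exactly $s-1$. Now Lemmas~\ref{lem:nonext} and~\ref{lem:ext} give a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CGHW}]
We always have $q\le\ell<k$. If $d<\lceil2k/3\rceil$, then $\ell>k/3$ and $c>1-\exp(-1/3)>1/4$, so $q\le2\le\ell$. Hence $n-ks\ge q$ in every case, and Theorem~\ref{thm:main} applies. The number of uncovered vertices is either $r$, or $k+r$ with $r\le\ell-1$.
\end{proof}

\section{Proof of Lemma~\ref{lem:nonext}}\label{sec:nonext}

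\subsection{Notation and preliminaries}
We use three classical results.

\begin{itemize}
\item \emph{Erd\H{o}s' theorem}~\cite{Erdos}. Given $t,b\in\mathbb N$ and $\eta>0$, if $M$ is a large enough finite set, then every subset of $M^t$ of size at least $\eta|M|^t$ contains a product $M_1\times\dots\times M_t$ with all $|M_i|=b$.
\item \emph{Farkas' lemma} (see~\cite{Schrijver}). Let $\mathcal G\subseteq\mathbb Q^N$ be finite. Either every vector of $\mathbb Q^N$ is a nonnegative rational combination of $\mathcal G$, or some nonzero vector has nonnegative inner product with every member of $\mathcal G$.
\item \emph{The bounded differences inequality}~\cite{McD}. Suppose a function of at most $t$ independent random variables changes by at most $\Delta$ when one variable is changed. Then it deviates from its mean by $x$ or more with probability at most $2\exp(-2x^2/(t\Delta^2))$.
\end{itemize}

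Choose $1/n\ll1/t\ll\eps\ll\alpha$. Let $M$ be a maximum matching of $H$, so $|M|=s-1$. By~\eqref{eq:range} it leaves between $k+q$ and $3k$ vertices uncovered. Let $R$ be a set of $k+q$ of them.

For $S\subseteq V$ with $|S|\le k$, let $\rho_H(S)$ be the probability that $S$ together with $k-|S|$ independent uniform vertices of $V$ forms an edge. As $s=pn+O(1)$, condition~\eqref{eq:deg} gives $\rho_H(S)\ge c-O(1/n)$ for $|S|=d$, and by averaging also for $|S|<d$. For a $d$-set $S$ put
\[
U_S=\{v\in V\setminus S:\ \rho_H(S\cup\{v\})\le1/2\}.
\]

A \emph{sample} is a tuple $(e_1,\dots,e_t)\in M^t$. Given a sample, let $X$ be the disjoint union of the $e_i$, so that $X\subseteq V$ if they are distinct. A subset of $X\cup R$ is \emph{crossing} if it has at most one vertex in each $e_i$. Let $F$ be the $k$-graph on $X\cup R$ formed by the crossing sets that are edges of $H$. Define $\rho_F(S)$ like $\rho_H(S)$, using edges of $F$ and uniform vertices of $X$. The sample is \emph{good} if the $e_i$ are distinct and every crossing set $S$ satisfies the following.
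\begin{enumerate}[(G1)]
\item If $|S|\le d+1$, then $|\rho_F(S)-\rho_H(S)|\le\eps$.
\item If $|S|=d$, then $|U_S\cap X|/|X|$ is within $\eps$ of $|U_S|/n$, and $e_F(U_S\cap X)/|X|^k$ is within $\eps$ of $e_H(U_S)/n^k$.
\end{enumerate}
In particular, a good sample has
\begin{equation}\label{eq:Fdeg}
\rho_F(S)\ge c-2\eps\quad\text{for every crossing set $S$ with $|S|\le d$.}
\end{equation}

\begin{claim}\label{clm:good}
At least half of all samples are good.
\end{claim}

\begin{proof}
Choose the $e_i$ independently and uniformly. They are distinct with probability $1-O(t^2/n)$. Fix one of the $O(t^k)$ possible positions of $S$, and condition on the edges $e_i$ that meet $S$, which we may take to be distinct. This determines $S$, and $U_S$ if $|S|=d$.

Up to a constant factor, each sample quantity in (G1) and (G2) is the probability of an event concerning at most $k$ uniform vertices of $X$. Hence it changes by $O(1/t)$ when one of the other $e_i$ is changed. With probability $1-O(1/t)$ these vertices come from unconditioned $e_i$ with different indices, and then they are independent and uniform in $V(M)$. As $|V\setminus V(M)|\le3k$, the mean of the quantity is within $O(1/t)$ of its counterpart in $H$. By the bounded differences inequality, (G1) or (G2) fails for some $S$ with probability $O(t^k)\exp(-\Omega(\eps^2t))<1/4$.
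\end{proof}

\subsection{Proof of Lemma~\ref{lem:nonext}}
We identify vertices and subsets of $X$ with their indicator vectors in $\ZZ^X$, and write $w(S)=\sum_{v\in S}w(v)$ for a function $w$ on $X$. Let $\Lambda$ be the subgroup of $\ZZ^X$ generated by the edges of $F[X]$. The next two propositions hold for every good sample. They are proved in Sections~\ref{sec:lattice} and~\ref{sec:cone}.

\begin{proposition}\label{prop:lattice}
There are sets $T_x\subseteq X$ with $\{x\}\cup T_x\in E(F)$, one for each $x\in R$, and vertices $u_1,\dots,u_q\in X$, not necessarily distinct, such that $\sum_{x\in R}T_x+u_1+\dots+u_q\in\Lambda$.
\end{proposition}

\begin{proposition}\label{prop:cone}
Suppose that a nonzero function $w\colon X\to\mathbb R$ has $w(e_i)=0$ for all $i$ and $w(f)\ge0$ for all edges $f$ of $F[X]$. Then $H$ is $\alpha$-extremal.
\end{proposition}

\begin{proof}[Proof of Lemma~\ref{lem:nonext}]
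Suppose that $H$ is not $\alpha$-extremal, and consider a good sample. Let $\Sigma$ be the set of nonnegative integer combinations of the edges of $F[X]$ and the vectors $\pm e_1,\dots,\pm e_t$. By Proposition~\ref{prop:cone} and Farkas' lemma, for each edge $f$ of $F[X]$ there is an integer $N\ge1$ with $-Nf\in\Sigma$. Then $-f=(N-1)f-Nf\in\Sigma$, and therefore $\Lambda\subseteq\Sigma$. Applying this to the negative of the vector in Proposition~\ref{prop:lattice}, we obtain
\begin{equation}\label{eq:id}
\sum_{i=1}^tb_ie_i=\sum_{x\in R}T_x+\sum_{f\in E(F[X])}a_ff+u_1+\dots+u_q
\end{equation}
with integers $a_f\ge0$ and $b_i$. The right side is nonnegative, so $b_i\ge0$. Summing all coordinates and using $(k+q)(k-1)+q=k(|R|-1)$ gives
\begin{equation}\label{eq:count}
|R|+\sum_fa_f=1+\sum_ib_i.
\end{equation}

It remains to realize~\eqref{eq:id} in $H$. Number the vertices within each edge of $M$ and within $R$, and label the $j$th vertex of $e_i$ by $(i,j)$. The number of possible labelled $k$-graphs $F$ is bounded in terms of $k$ and $t$. Fix one identity~\eqref{eq:id} for each $F$ that admits one, and let $b=b(k,t)$ bound all the $b_i$ that occur. By Claim~\ref{clm:good}, the pigeonhole principle and Erd\H{o}s' theorem, there are $M_1,\dots,M_t\subseteq M$ of size $b$ such that all samples in $M_1\times\dots\times M_t$ are good and give the same $F$. The $M_i$ are pairwise disjoint, since a good sample has distinct entries.

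Select $b_i$ edges of $M_i$ for each $i$, and call their $j$th vertices the \emph{copies} of $(i,j)$. The vertex $(i,j)$ occurs exactly $b_i$ times on the right of~\eqref{eq:id}, where each $f$ is listed $a_f$ times. Replace its occurrences by its $b_i$ distinct copies. Each set $\{x\}\cup T_x$ and each listed $f$ is crossing, so the copies it receives lie in a single sample from $M_1\times\dots\times M_t$. It therefore becomes an edge of $H$. These edges are pairwise disjoint, and use only vertices of $R$ and of the selected edges. By~\eqref{eq:count}, exchanging the selected edges for them enlarges $M$, a contradiction.
\end{proof}

\subsection{The lattice of a sample}\label{sec:lattice}
For a subset $A$ of an abelian group, $jA$ denotes the set of sums of $j$ elements of $A$, with repetition allowed, and $0A=\{0\}$.

\begin{proof}[Proof of Proposition~\ref{prop:lattice}]
Let $\pi\colon\ZZ^X\to\ZZ^X/\Lambda$ be the quotient map. If $S\subseteq X$ is a crossing $d$-set, then by~\eqref{eq:Fdeg} the images of $\ell$ independent uniform vertices of $X$ sum to $-\pi(S)$ with probability at least $c-2\eps>1/(h+1)$. So $\pi$ takes at most $h$ values on such sets $S$. It also takes at most $h$ values on vertices, because any $h+1$ vertices can be completed to crossing $d$-sets by the same $d-1$ further vertices.

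Let $A$ be the set of values taken by at least $kd$ vertices, and call $v\in X$ \emph{common} if $\pi(v)\in A$. At most $hkd\le k^3$ of the $kt$ vertices are not common. Hence, by~\eqref{eq:Fdeg}, every crossing set of size at most $d$ can be extended to an edge of $F$ by common vertices. Also, every element of $dA$ is the image of a crossing $d$-set, which can be chosen greedily. It follows that
\[
|dA|\le h\qquad\text{and}\qquad -(dA)\subseteq\ell A.
\]
In particular $|dA|\le|\ell A|$ and $0\in kA$.

The sequence $1=|0A|,|A|,|2A|,\dots$ is nondecreasing. If it increased strictly as far as $|(q+1)A|$, then~\eqref{eq:q} would give $|dA|>|qA|\ge q+1$. This is impossible both for $q=\ell$ and for $q=h-1$. So $|(j+1)A|=|jA|$ for some $j\le q$, which means that $(j+1)A=jA+a$ for every $a\in A$. Adding $A$ to both sides shows that the same holds for all larger $j$. Consequently
\[
(q+i)A=qA+g\qquad\text{for all $i\ge0$ and all $g\in iA$.}
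\]
Extend each $x\in R$ to an edge of $F$ by a set $T_x$ of common vertices. Take $g=\sum_x\pi(T_x)$ and $i=(k+q)(k-1)$. Then $k$ divides $q+i$, so $0\in(q+i)A=qA+g$, as required.
\end{proof}

\subsection{The cone of a sample}\label{sec:cone}
We need a stable form of a known tail bound. The inequality $\PP(Y_1+\dots+Y_\ell\ge1)\le c$ for the variables below was derived from Frankl's theorem in~\cite{LMS}; see~\cite{Fu,CLZ} for a wider range and the case of equality. Since $k\ge2\ell$, Markov's inequality is enough, once the largest values are separated from the rest as in~\cite{Frankl}.

\begin{claim}\label{clm:tail}
Let $y_1\ge\dots\ge y_{km}\ge0$ have sum $m$, and let $Y_1,\dots,Y_\ell$ be terms of this sequence with independent uniform indices. If $\PP(Y_1+\dots+Y_\ell\ge1)\ge c-\delta$, then $\PP(Y_1\ge p)\le p+2k^2\delta$.
\end{claim}

\begin{proof}
Let $Y^+$ be uniform among the first $m$ terms and $Z_1,\dots,Z_\ell$ uniform among the others, all independent. Put $\theta=y_{m+1}$, $z=\EE Z_1$ and $Z=Z_2+\dots+Z_\ell$. Then $Z_1\le\theta\le Y^+$ and $\theta<1$, and $(k-1)z=1-\EE Y^+\le1$. By symmetry and Markov's inequality,
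\begin{align*}
P_0:=\PP(Z_1+Z\ge1)&\le\EE\big[(Z_1+Z)\mathbf 1_{\{Z_1+Z\ge1\}}\big]=\ell\,\EE\big[Z_1\mathbf 1_{\{Z_1+Z\ge1\}}\big]\\
&\le\ell z\,\PP(Z\ge1-\theta)\le\frac{\ell}{k-1}\cdot\frac{(\ell-1)z}{1-\theta}.
\end{align*}
Since $1-Y^+-Z\le1-\theta$, we also have
\[
P_1:=\PP(Y^++Z<1)\ge\frac{\EE[1-Y^+-Z]}{1-\theta}=\frac{(k-\ell)z}{1-\theta}.
\]
As $k-\ell\ge\ell$, these bounds give $\frac{\ell}{k-1}P_1-P_0\ge z/k$. Considering only the outcomes in which at most one of the $\ell$ indices is among the first $m$, we get
\[
\PP(Y_1+\dots+Y_\ell<1)\ge(1-p)^\ell\Big(1-P_0+\frac{\ell}{k-1}P_1\Big)\ge1-c+\frac z{2k}.
\]
Hence $z\le2k\delta$, and $\PP(Y_1\ge p)\le p+\PP(Z_1\ge p)\le p+kz\le p+2k^2\delta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cone}]
Order the $e_i$ so that the minimum of $w$ on $e_i$ is nondecreasing in $i$. All these minima are at most $0$, and the first is negative. Let $S$ consist of a vertex of least weight from each of $e_1,\dots,e_d$, and write $w(S)=-da$, where $a>0$. On $X'=e_{d+1}\cup\dots\cup e_t$ we have $w\ge-a$. So the function $y=(w+a)/(ka)$ is nonnegative on $X'$, and it has sum $1$ on each $e_i$.

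If an $\ell$-set $T\subseteq X$ forms an edge of $F$ with $S$, then $T\subseteq X'$ and $w(T)\ge da$, that is, $y(T)\ge1$. By~\eqref{eq:Fdeg}, Claim~\ref{clm:tail} therefore applies to the values of $y$ on $X'$ with $\delta=2\eps$. As $y<p$ is equivalent to $w<0$, the set $L=\{v\in X':w(v)<0\}$ satisfies
\[
\lambda:=|L|/|X|\ge1-p-O(\eps).
\]
No edge of $F$ lies in $S\cup L$, since it would have negative weight.

We now show that $U_S\cap X$ nearly coincides with $L$. For $v\in L$, an edge containing $S\cup\{v\}$ needs a further vertex outside $L$, so
\[
\rho_F(S\cup\{v\})\le(\ell-1)(1-\lambda)\le1/2-p+O(\eps).
\]
Thus $L\subseteq U_S$ by (G1). Conversely, every $v\in U_S\cap X$ has $\rho_F(S\cup\{v\})\le2/3$, by (G1) if $S\cup\{v\}$ is crossing and trivially otherwise. Put $\mu=|(U_S\cap X)\setminus L|/|X|$. Choose $\ell$ independent uniform vertices of $X$, and consider the disjoint events that all of them lie in $L$ and that the first lies in $U_S\setminus L$. With~\eqref{eq:Fdeg}, these give
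\[
\lambda^\ell+\mu/3\le1-\rho_F(S)\le(1-p)^\ell+2\eps,
\]
so $\mu=O(\eps)$. Since $L$ spans no edge, $e_F(U_S\cap X)\le\mu|X|^k$. Now (G2) gives $|U_S|\ge(1-p-O(\eps))n$ and $e_H(U_S)=O(\eps)n^k$. Hence $H$ is $\alpha$-extremal.
\end{proof}

\section{Proof of Lemma~\ref{lem:ext}}\label{sec:ext}

For $U\subseteq V$, call a $k$-set \emph{$U$-missing} if it is not an edge and has between $1$ and $\ell$ vertices outside $U$. For a $d$-set $S\subseteq U$, let $\mis_U(S)$ be the number of $U$-missing sets containing $S$. Exactly $\binom{n-d}{\ell}-\binom{|U|-d}{\ell}$ of the $k$-sets containing $S$ are not inside $U$, so~\eqref{eq:deg} gives
\begin{equation}\label{eq:mis}
\deg_{H[U]}(S)-\mis_U(S)>\binom{|U|-d}{\ell}-\binom{n-s+1-d}{\ell}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:ext}]
Choose $\gamma$ with $\alpha\ll\gamma\ll1/k$.

\smallskip
\emph{Step 1: a partition.} Adjusting the size of the set given by extremality, we find $U_0$ with $|U_0|=n-s+1$ and $e_H(U_0)=O(\alpha)n^k$. Summing~\eqref{eq:mis} over the $d$-subsets of $U_0$ shows that $O(\alpha)n^k$ sets are $U_0$-missing. Let $W$ be the set of vertices that form an edge with at least $\gamma n^{k-1}$ of the $(k-1)$-subsets of $U_0$, and let $U=V\setminus W$. A vertex of $U_0\setminus U$ lies in at least $\gamma n^{k-1}$ edges of $H[U_0]$. A vertex of $U\setminus U_0$ lies in at least $\binom{|U_0|}{k-1}-\gamma n^{k-1}\ge\gamma n^{k-1}$ sets that are $U_0$-missing. Hence $|U\triangle U_0|=O(\alpha/\gamma)n\le\sqrt\alpha\,n$.

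Call a $k$-set \emph{standard} if it has exactly one vertex in $W$. We claim that
\begin{enumerate}[(a)]
\item $|W|=s+O(\sqrt\alpha\,n)$, and $O(\sqrt\alpha)n^k$ sets are $U$-missing;
\item each vertex of $U$ lies in at most $2\gamma n^{k-1}$ edges of $H[U]$;
\item each vertex of $V$ lies in at least $\gamma n^{k-1}/2$ standard edges.
\end{enumerate}
The bound on $|U\triangle U_0|$ and the definition of $W$ give (a) and (b), and also (c) for vertices of $W$. For $u\in U$, sum~\eqref{eq:mis} over the $d$-subsets of $U$ containing $u$. By (a) and (b), $u$ lies in only $O(\gamma)n^{k-1}$ sets that are $U$-missing. It lies in $\Omega(n^{k-1})$ standard sets, so (c) holds for $u$ too.

\smallskip
\emph{Step 2: balancing.} We find a matching $M_0$ of size $O(\sqrt\alpha\,n)$ such that $W'=W\setminus V(M_0)$ and $s'=s-|M_0|$ satisfy $|W'|-s'\in\{0,1\}$.

Suppose first that $|W|=s-j$ with $j\ge1$. Then~\eqref{eq:mis} gives $\deg_{H[U]}(S)>(j-1)\binom{n-s+1-d}{\ell-1}$ for every $d$-set $S\subseteq U$. Summing over $S$ and using $\gamma\ll1/k$, we get $e_H(U)>k(j-1)\cdot2\gamma n^{k-1}$. By (b), no $k(j-1)$ vertices meet all edges of $H[U]$. So $H[U]$ has a matching of size $j$, which we take as $M_0$.

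If $|W|\ge s$, start with $M_0=\emptyset$. While $|W'|-s'\ge2$, add to $M_0$ an edge that avoids $V(M_0)$ and has two or three vertices in $W$. This lowers $|W'|-s'$ by one or two, so there are $O(\sqrt\alpha\,n)$ rounds. For $\ell\ge2$ such an edge exists by (a). For $\ell=1$, take an uncovered $(k-1)$-set with exactly two vertices in $W$, and extend it using $\delta_{k-1}(H)\ge s>|V(M_0)|$.

\smallskip
\emph{Step 3: switching.} By~\eqref{eq:q} and~\eqref{eq:range}, $M_0$ leaves between $ks'+1$ and $ks'+2k$ vertices uncovered. Among them we can thus keep exactly $s'$ vertices of $W$ and $(k-1)s'$ vertices of $U$. By (c), each kept vertex lies in at least $\gamma n^{k-1}/3$ standard edges on kept vertices. Partition the kept vertices into $s'$ standard sets, with as many of them edges as possible. It suffices to show that all of them are edges.

Suppose that a part $g=\{x_1,\dots,x_k\}$, with $x_1\in W$, is not an edge. Choose parts $g_j$, for $j\in\ZZ/k^2\ZZ$, independently and uniformly. Order each at random as $(g_j^1,\dots,g_j^k)$ subject to $g_j^1\in W$, and regroup their vertices into the tuples
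\[
f_j=(g_{j+1}^1,g_{j+2}^2,\dots,g_{j+k}^k),\qquad j\in\ZZ/k^2\ZZ.
\]
For $i=1,\dots,k$, replace the $i$th entry of $f_{ik}$ by $x_i$. The $k$ displaced entries $g^i_{ik+i}$ form one more tuple.

The $k$ modified tuples depend on disjoint sets of indices $j$. So they are independent, and all of them are edges with probability at least $(\gamma/3)^k$. Each of the other tuples consists of independent uniform kept vertices, one from $W$ and $k-1$ from $U$. By (a), it fails to be an edge with probability $O(\sqrt\alpha)$. Finally, $g$ and the $g_j$ are all distinct with probability $1-O(1/n)$. As $\alpha\ll\gamma$, in some outcome $k^2+1$ distinct parts, including $g$, are regrouped into $k^2+1$ disjoint standard edges. This contradicts the choice of the partition.
\end{proof}

\end{document}
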